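\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb R}
\def\Om{\Omega}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\sE{\mathcal E}

\begin{document}

\title{Large spectral gaps for the Dirichlet Laplacian on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical construction of inertial manifolds requires large gaps between consecutive eigenvalues of the Laplacian. In dimension three and higher the mean spacing of the eigenvalues tends to zero, and no bounded domain seems to have been known whose Dirichlet spectrum has unbounded gaps. We construct such domains in every dimension $d\ge2$. Their eigenvalues satisfy $\lam_{k+1}-\lam_k>\lam_k^{\alpha}$ infinitely often, for every $\alpha<1/6$. The domains are balls with a totally disconnected set of Hausdorff dimension at most $d-2$ removed, and they approximate any given smooth domain in the norm resolvent sense. On them every reaction-diffusion system with equal diffusion coefficients and a globally Lipschitz nonlinearity has an inertial manifold. For $d\ge3$ we also give star-shaped examples.
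\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An inertial manifold reduces the long-time dynamics of a parabolic equation to a finite system of ordinary differential equations. The notion was introduced in \cite{FST}. For a semilinear heat equation on a bounded domain $\Om\subset\R^d$, such a manifold exists as soon as two consecutive eigenvalues of the Laplacian differ by more than twice the Lipschitz constant of the nonlinearity \cite{Mik,Ro}. To treat all nonlinearities on one domain, one needs the \emph{spectral gap condition}
\begin{equation}\label{e-sgc}
\limsup_{k\to\infty}\,(\lam_{k+1}-\lam_k)=\infty,
\end{equation}
which is also the hypothesis under which smooth extensions of inertial manifolds are built in \cite{KZ}. By Weyl's law the mean spacing of the eigenvalues near $\lam$ has order $\lam^{1-d/2}$. Thus \eqref{e-sgc} is automatic on an interval. On a square it holds for arithmetic reasons, with gaps at least of order $\log\lam$ \cite{Ri}. On a cube it fails, and this led to the method of spatial averaging \cite{MPS}. Thin neighborhoods of spheres have a large gap \cite{PR}, but their thickness must be chosen after the nonlinearity. As far as we know, it has remained open whether the Dirichlet Laplacian satisfies \eqref{e-sgc} on any bounded domain of dimension $d\ge3$ (see \cite{Ze} and references therein for the background).

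We show here that such domains exist in every dimension. Our first main result, Theorem~\ref{thm-main}, produces a bounded domain with
\begin{equation}\label{e-main}
\limsup_{k\to\infty}\frac{\lam_{k+1}-\lam_k}{\lam_k^{\alpha}}=\infty
\qquad\text{for every }\alpha<\tfrac16 .
\end{equation}
The second, Theorem~\ref{thm-radial}, says that a gap of this size can be opened in the spectrum of a ball by a nonnegative radial potential supported in an arbitrarily thin outer shell. The domain is obtained by opening one gap after another, each time by a perturbation too small to close the earlier gaps. Schemes of this kind are familiar from limit-periodic operators \cite{Mo}. In our setting there are two problems to solve:
\begin{itemize}
\item[(a)] open a large gap in a model with rotational symmetry, using only a thin shell of new space;
\item[(b)] prevent the obstacles placed at earlier steps, which have no symmetry, from closing this gap.
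\end{itemize}

For (b) we pass back and forth between obstacles and potentials. The existing obstacles are first replaced by a large but finite potential $M$. This hardly affects the earlier gaps, and it cannot close a new gap much longer than $M$. The total potential is then replaced by a cloud of tiny obstacles. The latter replacement is the known ``crushed ice'' effect \cite{RT,CM}, extended to general potentials in \cite{DMo,DMa}. Both replacements are proved in Section~\ref{sec-setup}, and they are iterated in Section~\ref{sec-main}. Every obstacle is broken into smaller ones at the next step, so that in the limit only a totally disconnected set remains.

Problem (a) is solved in Section~\ref{sec-radial}. A steep ramp in the shell makes waves of different angular momenta turn back at different depths. This lets us move their eigenvalues out of a window one group at a time. In Section~\ref{sec-star} we use needles in place of balls and obtain star-shaped domains satisfying \eqref{e-main}.

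Two questions are left open. Our domains have rough boundaries, and the method says nothing about Lipschitz domains. Also, the gaps of any bounded domain are $O(\lam_k^{1/2})$ \cite{CZY}, and we do not know how far the exponent $1/6$ can be raised.

\section{Set-up results for obstacles and potentials}\label{sec-setup}

\subsection{Green operators}
Throughout, $d\ge2$, functions are real valued, $B_r$ is the open ball of radius $r$ about the origin, and $B$ is one such ball. Let $\Om$ be a nonempty bounded open set and $V\ge0$ a bounded measurable function. We write $H(\Om,V)$ for the operator $-\Delta+V$ with form domain $H^1_0(\Om)$, and $\lam_k(\Om,V)$ for its eigenvalues in increasing order, with multiplicity. When $V=0$ it is omitted from the notation. Functions in $H^1_0(\Om)$ are extended by zero.

The Green operator $G(\Om,V)$ sends $f\in L^2(\R^d)$ to the weak solution $u\in H^1_0(\Om)$ of $-\Delta u+Vu=f$ in $\Om$. It is compact and nonnegative on $L^2(\R^d)$, and
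\begin{equation}\label{e-var}
\langle f,G(\Om,V)f\rangle=\max_{u\in H^1_0(\Om)}\int\big(2fu-|\nabla u|^2-Vu^2\big).
\end{equation}
Its nonzero eigenvalues are $1/\lam_k(\Om,V)$, so the min-max principle gives
\begin{equation}\label{e-cont}
\left|\lam_k(\Om,V)^{-1}-\lam_k(\Om',V')^{-1}\right|\le\|G(\Om,V)-G(\Om',V')\|.
\end{equation}

\begin{lemma}\label{lem-norm}
Let $\Om_n,\Om\subset B$. If $G(\Om_n,V_n)\to G(\Om,V)$ strongly, then the convergence holds in norm. In particular, $G(\Om_n)\to G(\Om)$ in norm if the sets $\Om_n$ increase to $\Om$.
\end{lemma}

\begin{proof}
The differences $D_n=G(\Om_n,V_n)-G(\Om,V)$ map the unit ball of $L^2$ into one bounded subset of $H^1_0(B)$. This subset is precompact in $L^2$, so $D_n\to0$ uniformly on it. Hence $\|D_n\|^2=\|D_n^2\|\to0$. For the last assertion, $G(\Om_n)f$ is the orthogonal projection of $G(\Om)f$ onto $H^1_0(\Om_n)$ in the Dirichlet inner product, and the union of these subspaces is dense in $H^1_0(\Om)$.
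\end{proof}

\subsection{From obstacles to potentials}
We call $\Om$ \emph{stable} if every $u\in H^1(\R^d)$ that vanishes almost everywhere outside $\Om$ belongs to $H^1_0(\Om)$. Open sets with smooth boundary are stable.

\begin{proposition}\label{prop-soft}
Let $\Om\subset B$ be stable and let $\eps>0$. There is $M>0$ such that $\|G(B,V)-G(\Om)\|<\eps$ for every bounded $V$ with $V=0$ on $\Om$ and $V\ge M$ on $B\setminus\Om$.
\end{proposition}

\begin{proof}
Put $G_M=G(B,M1_{B\setminus\Om})$. By \eqref{e-var} we have $G(\Om)\le G(B,V)\le G_M$. By Lemma~\ref{lem-norm} it is therefore enough to show that $G_M\to G(\Om)$ strongly as $M\to\infty$. The functions $u_M=G_Mf$ are bounded in $H^1_0(B)$, and $M\int_{B\setminus\Om}u_M^2$ is bounded. Any weak limit point $u$ thus vanishes almost everywhere outside $\Om$, and so lies in $H^1_0(\Om)$. It solves $-\Delta u=f$ in $\Om$ because each $u_M$ does. Hence $u=G(\Om)f$, and Rellich's theorem gives convergence in $L^2$.
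\end{proof}

\subsection{From potentials to obstacles}
The next lemma is the method of oscillating test functions of \cite{CM}.

\begin{lemma}\label{lem-test}
Let $\Om_n\subset B$ be open and let $V\ge0$ be bounded. Suppose that $w_n\to1$ weakly in $H^1(B)$, that $w_n\varphi\in H^1_0(\Om_n)$ for all $\varphi\in C_c^\infty(B)$, and that
\begin{equation}\label{e-test}
\int\nabla w_n\cdot\nabla\phi_n-\int V\phi_n\to0
\end{equation}
for every sequence $\phi_n\in H^1_0(\Om_n)$ bounded in $H^1$. Then $G(\Om_n)\to G(B,V)$ in norm.
\end{lemma}

\begin{proof}
Let $u_n=G(\Om_n)f$, and pass to any subsequence that converges weakly in $H^1_0(B)$, say to $u$. Testing the equation for $u_n$ with $w_n\varphi$ gives
\[
\int w_n\nabla u_n\cdot\nabla\varphi+\int\nabla w_n\cdot\nabla(u_n\varphi)-\int u_n\nabla w_n\cdot\nabla\varphi=\int fw_n\varphi .
\]
We have $u_n\to u$ and $w_n\to1$ in $L^2$, and $\nabla w_n\to0$ weakly. Applying \eqref{e-test} to $\phi_n=u_n\varphi$, we obtain $\int\nabla u\cdot\nabla\varphi+\int Vu\varphi=\int f\varphi$. So $u=G(B,V)f$, and Lemma~\ref{lem-norm} applies.
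\end{proof}

The following proposition is essentially a special case of the construction in \cite{DMa}. We include the proof because we need to control the position and size of the obstacles.

\begin{proposition}\label{prop-ice}
Let $U\subset B$ be open, and let $V\ge0$ be bounded and zero almost everywhere outside $U$. Let $s>d-2$ and $\eps>0$. There is a finite union $F\subset U$ of disjoint closed balls, with radii $a_i$, such that $\sum a_i^s<\eps$ and $\|G(B\setminus F)-G(B,V)\|<\eps$.
\end{proposition}

\begin{proof}
Consider the closed cubes $Q$ of a grid of mesh $\delta$ for which $Q\subset U$ and $\kappa_Q=\int_QV>0$. Let $D_Q$ be the open ball inscribed in $Q$, and $g_Q$ its Green function with pole at the center, extended by zero. Put
\[
F_Q=\{\kappa_Qg_Q\ge1\},\qquad F=\bigcup_QF_Q,\qquad w=\Big(1-\sum_Q\kappa_Qg_Q\Big)_+ .
\]
Each $F_Q$ is a closed ball inside $D_Q$. Since $\kappa_Q\le C\delta^d$, its radius is at most $C\delta^{d/(d-2)}$ if $d\ge3$, and at most $\delta e^{-c/\delta^2}$ if $d=2$. There are $O(\delta^{-d})$ cubes, so $\sum a_i^s\to0$ as $\delta\to0$.

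The function $w$ is Lipschitz and vanishes on $F$. It is harmonic in $D_Q\setminus F_Q$, and its outer normal derivative on $\partial D_Q$ is constant with integral $\kappa_Q$. Hence for $\phi\in H^1(B)$ vanishing on $F$,
\begin{equation}\label{e-flux}
\int_{D_Q}\nabla w\cdot\nabla\phi=\kappa_Q\,\phi_Q,
\end{equation}
where $\phi_Q$ is the mean of $\phi$ over $\partial D_Q$. Taking $\phi=w$ gives $\int|\nabla w|^2\le\int V$. Also $0\le w\le1$ and $\int(1-w)\le\sum\kappa_Q\int g_Q\le C\delta^2$. Therefore $w\to1$ weakly in $H^1(B)$.

The trace and Poincar\'e inequalities, rescaled to $Q$, give $\int_Q|\phi-\phi_Q|\le C\delta\int_Q|\nabla\phi|$. With \eqref{e-flux} this yields
\[
\left|\int\nabla w\cdot\nabla\phi-\int V\phi\right|\le C\delta\|V\|_\infty\|\nabla\phi\|_{L^1}+\|V\|_{L^2(B\setminus\bigcup Q)}\|\phi\|_{L^2}.
\]
Since $U$ is open, the norm of $V$ in the last term tends to zero with $\delta$. Now apply Lemma~\ref{lem-test}.
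\end{proof}

\section{Perforated balls and the main results}\label{sec-main}

\begin{theorem}\label{thm-main}
Let $d\ge2$ and $\eps>0$, and let $\Om_0$ be a nonempty open set with smooth boundary whose closure lies in $B$. There is a relatively closed, totally disconnected set $K\subset B\setminus\Om_0$ of Hausdorff dimension at most $d-2$ such that
\begin{enumerate}
\item the open set $\Om=B\setminus K$ is connected;
\item $\|G(\Om)-G(\Om_0)\|<\eps$;
\item the Dirichlet eigenvalues $\lam_k=\lam_k(\Om)$ satisfy \eqref{e-main}.
\end{enumerate}
\end{theorem}

The individual gaps come from the following result, whose proof occupies Section~\ref{sec-radial}.

\begin{theorem}\label{thm-radial}
Let $0<r<r'$ and $0<\alpha<1/6$. For every sufficiently large $E$ there is a radial Lipschitz function $W\ge0$ on $B_{r'}$, vanishing on $B_r$, such that some interval $I\subset[E/2,2E]$ of length $E^\alpha$ contains no eigenvalue of $H(B_{r'},W)$. Moreover, $|z|^2W(z)$ is a nondecreasing function of $|z|$.
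\end{theorem}

We first isolate one step of the construction.

\begin{lemma}\label{lem-step}
Let $\Om\subset B_r$ be stable, and let $r'>r$, $0<\alpha<1/6$, $\eps>0$ and $N\ge1$. There are $M>0$, a function $W$ with the properties listed in Theorem~\ref{thm-radial}, and an index $k\ge N$ such that $V=W+M1_{B_{r'}\setminus\Om}$ satisfies
\begin{equation}\label{e-step}
\|G(B_{r'},V)-G(\Om)\|<\eps,\qquad
\lam_{k+1}(B_{r'},V)-\lam_k(B_{r'},V)>\lam_k(B_{r'},V)^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Choose $M$ by Proposition~\ref{prop-soft}. The first inequality then holds for every bounded $W\ge0$ vanishing on $B_r$. Fix $\alpha'\in(\alpha,1/6)$, and apply Theorem~\ref{thm-radial} with exponent $\alpha'$ and with $E$ so large that
\[
E/2>\lam_N(B_r),\qquad E^{\alpha'}-M>(2E+M)^\alpha .
\]
Let $k$ be the number of eigenvalues of $H(B_{r'},W)$ below $I$. Then $k\ge N$, because $\lam_N(B_{r'},W)\le\lam_N(B_r)$. Replacing $W$ by $V$ raises each eigenvalue by an amount between $0$ and $M$. So $\lam_k(B_{r'},V)\le2E+M$, and the gap following it is at least $E^{\alpha'}-M$.
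\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose radii $r_0<r_1<\cdots$ converging to the radius of $B$, with $\Om_0\subset B_{r_0}$. Choose positive exponents $\alpha_j$ increasing strictly to $1/6$, and put $s_j=d-2+1/j$ and $\eps_1=\min(\eps,1)/3$.

Suppose that $\eps_j$ and an open set $\Om_{j-1}\subset B_{r_{j-1}}$ with smooth boundary are given. Apply Lemma~\ref{lem-step} to $\Om_{j-1}$ with parameters $r_j,\alpha_j,\eps_j$ and $N=j$. Then apply Proposition~\ref{prop-ice} to the resulting $V$, with $U=B_{r_j}\setminus\overline{\Om_{j-1}}$ and $s=s_j$. By \eqref{e-cont}, the strict inequalities \eqref{e-step} survive a sufficiently close approximation. We obtain a finite union $F_j\subset U$ of disjoint closed balls, whose radii satisfy $\sum a_i^{s_j}<\eps_j$, and an index $k_j\ge j$ such that $\Om_j=B_{r_j}\setminus F_j$ satisfies $\|G(\Om_j)-G(\Om_{j-1})\|<\eps_j$ and
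\begin{equation}\label{e-gapj}
\lam_{k_j+1}(\Om_j)-\lam_{k_j}(\Om_j)>\lam_{k_j}(\Om_j)^{\alpha_j}.
\end{equation}
The set $\Om_j$ is connected, has smooth boundary and contains $\Om_{j-1}$. Using \eqref{e-cont} again, choose $0<\eps_{j+1}\le\eps_j/2$ so small that \eqref{e-gapj} remains true for every open set whose Green operator is within $2\eps_{j+1}$ of $G(\Om_j)$. This completes the inductive step.

The union $\Om=\bigcup_j\Om_j$ is open and connected. By Lemma~\ref{lem-norm},
\[
\|G(\Om)-G(\Om_j)\|\le\sum_{i>j}\eps_i\le2\eps_{j+1}.
\]
For $j=0$ this is (2). For $j\ge1$ it shows that \eqref{e-gapj} holds with $\Om$ in place of $\Om_j$. Since $k_j\to\infty$ and $\alpha_j\to1/6$, we obtain (3).

Finally, let $K=B\setminus\Om$. For $i\le j$ we have $K\cap B_{r_i}\subset F_j$. The radii of the balls in $F_j$ are less than $\eps_j^{1/(d-1)}<1$, and for fixed $s>d-2$ the sum of their $s$-th powers is less than $\eps_j$ once $s_j\le s$. So $K$ has Hausdorff dimension at most $d-2$. Each ball of $F_j$ meets $K$ in a set that is both open and closed in $K$. Every point of $K$ lies in such sets of arbitrarily small diameter, so $K$ is totally disconnected.
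\end{proof}

We now recall the existence theorem of \cite{FST,Mik,Ro}, in the form given in \cite[Theorem~2.1]{Ze}. Let $A$ be a positive self-adjoint operator with compact inverse on a Hilbert space, and let $\Phi$ be a map of that space to itself with Lipschitz constant $\Lambda$. If the eigenvalues of $A$ satisfy $\lam_{N+1}-\lam_N>2\Lambda$, then $\partial_tu+Au=\Phi(u)$ has an inertial manifold of dimension $N$. This is an invariant Lipschitz graph over the span of the first $N$ eigenvectors, such that every trajectory approaches some trajectory on the graph exponentially fast.

\begin{corollary}\label{cor-im}
Let $\Om$ be as in Theorem~\ref{thm-main}. For every $n$ and every globally Lipschitz $f:\R^n\to\R^n$, the system $\partial_tu=\Delta u+f(u)$ with Dirichlet boundary conditions has an inertial manifold in $L^2(\Om;\R^n)$.
\end{corollary}

\begin{proof}
On $L^2(\Om;\R^n)$ each eigenvalue is repeated $n$ times, so the gaps are still unbounded.
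\end{proof}

\section{The radial model}\label{sec-radial}

This section is devoted to Theorem~\ref{thm-radial}. Rescaling changes the length of $I$ by a constant factor, which is absorbed by a slightly larger $\alpha$. So we may take $r=1$ and write $r'=e^{2h}$.

\subsection{The ramp and its parameters}
Fix $\beta$ with $2\alpha<\beta<1/3$, and put
\[
L=E^\alpha,\quad m=\lfloor E^\beta\rfloor,\quad \omega=\frac Em,\quad T=\sqrt{mE},\quad \eta=\frac T\omega=\frac{m^{3/2}}{\sqrt E}.
\]
As $E\to\infty$, both $\eta$ and $L/\sqrt m$ decay like negative powers of $E$. All statements below are for sufficiently large $E$. In particular $1\le L\le T/2$ and $2T\le E/2$.

Let $\delta=h/m$ and $x_i=i\delta$. Fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/4,3/4]$, and let $\chi_j(x)=\chi((x-x_{j-1})/\delta)$. The constants $c$, $C$ and those implicit in $O$ and $\asymp$ depend only on $h$ and $\chi$. For $t=(t_0,\dots,t_{m-1})\in[0,T]^m$ define $W_t(z)=0$ for $|z|\le1$, and
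\[
|z|^2W_t(z)=E\Big(e^{2x}-1+\frac xh\Big)+\sum_{j=1}^{m-1}t_j\chi_j(x),\qquad x=\log|z|\in[0,2h].
\]
The derivative of the sum is $O(T/\delta)=O(\eta E)$. So $W_t$ is nonnegative and Lipschitz, and $|z|^2W_t$ is nondecreasing. The coordinate $t_0$ does not enter $W_t$, but it locates the gap. We will find $t$ such that $[E+t_0-L,E+t_0+L]$ contains no eigenvalue.

Consider functions $u(z)=e^{-(d-2)x/2}y(x)Y(z/|z|)$, where $Y$ is a fixed normalized spherical harmonic of degree $\ell$. Then $\|u\|^2=\int y^2e^{2x}dx$. Put $\nu=\ell+d/2-1$, and let $H_\nu(t)$ be the part of $H(B_{r'},W_t)$ acting on these functions. The spectrum of $H(B_{r'},W_t)$ is the union of the spectra of the $H_\nu(t)$. The eigenvalue equation becomes
\begin{equation}\label{e-ode}
y''+qy=0,\qquad q=e^{2x}(\lam-W_t)-\nu^2,\qquad x\le2h .
\end{equation}
Let $y_-$ be the solution equal to the Bessel function $J_\nu(\sqrt\lam\,e^x)$ for $x\le0$. Let $y_+$ be the solution with $y_+(2h)=0$ and $y_+'(2h)=-1$. Then $\lam$ is an eigenvalue of $H_\nu(t)$ if and only if $y_-$ and $y_+$ are proportional.

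From now on $|\lam-E|\le2T$. On $[0,2h]$ we have
\[
q=E-\nu^2-Ex/h+(\lam-E)e^{2x}-\sum_{j\ge1} t_j\chi_j ,
\]
and therefore
\begin{equation}\label{e-q}
q=E-\nu^2-\omega\frac x\delta+O(\eta\omega),\qquad q'=-\frac Eh\,(1+O(\eta)),\qquad q''=O(\eta mE).
\end{equation}
We group the values of $\nu$ according to the depth at which $q$ changes sign:
\begin{align*}
S_0&=\{\nu:\ -\omega\le E-\nu^2<2\omega\},\\
S_j&=\{\nu:\ (j+1)\omega\le E-\nu^2<(j+2)\omega\},\qquad1\le j\le m-1 .
\end{align*}
The numbers $\nu$ are nonnegative and spaced by $1$, so
\begin{equation}\label{e-size}
\#S_j\le\sqrt{3\omega}+1 .
\end{equation}
Any other $\nu$ has $\nu^2>E+\omega$, and then $q<0$ on all of $(-\infty,2h]$. In that case $y_-$ is positive and increasing, so $\lam$ is not an eigenvalue.

\subsection{Motion of the eigenvalues}
Let $\nu$ belong to one of the groups, and put $\sigma=\max(E-\nu^2,\omega)^{1/2}$. Define Pr\"ufer variables, smooth in $(\lam,t)$, by
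\[
y_\pm'(0)=\rho_\pm\cos\theta_\pm,\qquad\sigma y_\pm(0)=\rho_\pm\sin\theta_\pm,\qquad\rho_\pm>0 .
\]
Let $\Theta=\theta_--\theta_+$. The eigenvalues are then given by $\Theta\in\pi\mathbb Z$.

If a dot denotes the derivative in $\lam$ or in one of the $t_j$, then $\dot\theta=\sigma\rho^{-2}(\dot yy'-y\dot y')(0)$ and $(\dot yy'-y\dot y')'=\dot qy^2$. The expression $\dot yy'-y\dot y'$ vanishes at $-\infty$ for $y_-$ and at $2h$ for $y_+$. Hence
\begin{equation}\label{e-dot}
\dot\Theta=\frac\sigma{\rho_-^2}\int_{-\infty}^0\dot q\,y_-^2\,dx+\frac\sigma{\rho_+^2}\int_0^{2h}\dot q\,y_+^2\,dx .
\end{equation}
We estimate these integrals by means of $\sE_\pm=(y_\pm')^2+qy_\pm^2$, which satisfies $\sE_\pm'=q'y_\pm^2$.

\begin{lemma}\label{lem-lam}
We have $0<\partial_\lam\Theta\le C\sigma/E$.
\end{lemma}

\begin{proof}
Here $\dot q=e^{2x}$, so \eqref{e-dot} is positive. Since $q(0)=\lam-\nu^2\le2\sigma^2$, we have $\sE_\pm(0)\le2\rho_\pm^2$. On the other hand, $\sE_-(-\infty)=0$ and $\sE_+(2h)=1$, so
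\[
\sE_-(0)=2\lam\int_{-\infty}^0e^{2x}y_-^2\,dx,\qquad
\sE_+(0)\ge\int_0^{2h}|q'|\,y_+^2\,dx\ge cE\int_0^{2h}e^{2x}y_+^2\,dx .
\]
Substituting in \eqref{e-dot} gives the upper bound.
\end{proof}

\begin{lemma}\label{lem-t}
If $j\ge1$ and $\nu\in S_j$, then $c/T\le-\partial_{t_j}\Theta\le C/T$.
\end{lemma}

\begin{proof}
We drop the subscript $+$. By \eqref{e-dot}, $-\partial_{t_j}\Theta=\sigma\rho^{-2}\int\chi_jy^2$.

We first carry the amplitude of $y$ from $0$ to $x_j$ with the Liouville--Green invariant. By \eqref{e-q}, $q\ge\omega/2$ on $[0,x_j]$. On this interval put $A=\sE/\sqrt q$ and $b=q'/(2q^{3/2})$. Then $A'=b(qy^2-(y')^2)=-b\,(yy')'$, and so
\begin{equation}\label{e-wkb}
(A+byy')'=b'yy',\qquad|yy'|\le A/2 .
\end{equation}
We have $|b|\le CE\omega^{-3/2}=C\eta$. Taking $q$ as the variable of integration and using \eqref{e-q},
\[
\int_0^{x_j}|b'|\,dx\le\int_0^{x_j}\Big(\frac{|q''|}{q^{3/2}}+\frac{(q')^2}{q^{5/2}}\Big)dx
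\le C\eta m\omega^{-1/2}+CE\omega^{-3/2}=C\eta^2+C\eta .
\]
By \eqref{e-wkb}, $\log(A+byy')$ therefore varies by $O(\eta)$, and $A(x)=(1+O(\eta))A(0)$. Since $q(0)=(1+O(\eta))\sigma^2$, this means that
\begin{equation}\label{e-energy}
\sE(x)=(1+O(\eta))\,\frac{\rho^2}\sigma\sqrt{q(x)},\qquad0\le x\le x_j .
\end{equation}

Now let $[a,a']$ be either $[x_{j-1},x_j]$ or its middle half. By \eqref{e-q}, $\omega/2\le q\le4\omega$ on this interval and $q(a)-q(a')\asymp\omega$. Thus $\sqrt{q(a)}-\sqrt{q(a')}\asymp\sqrt\omega$, and \eqref{e-energy} gives
\[
\int_a^{a'}y^2\,dx\asymp\frac{\sE(a)-\sE(a')}E\asymp\frac{\rho^2\sqrt\omega}{\sigma E}=\frac{\rho^2}{\sigma T}.
\]
The function $\chi_j$ lies between the indicator functions of the two intervals, and the lemma follows.
\end{proof}

These two lemmas give an estimate of Wegner type \cite{We}.

\begin{lemma}\label{lem-wegner}
Let $0\le j\le m-1$ and $\nu\in S_j$, and fix all coordinates of $t$ except $t_j$. The set of $t_j\in[0,T]$ for which $H_\nu(t)$ has an eigenvalue within $2L$ of $E+t_0$ has measure at most $CTL/\sqrt E$.
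\end{lemma}

\begin{proof}
If $j=0$, then $\sigma\le\sqrt{2\omega}$, and Lemma~\ref{lem-lam} gives $0<\partial_\lam\Theta\le C/T$. So $H_\nu(t)$ has at most $C$ eigenvalues in $[E-2T,E+2T]$. They do not depend on $t_0$, so the measure is at most $CL\le CTL/\sqrt E$.

If $j\ge1$, then $\sigma\le\sqrt E$. By Lemma~\ref{lem-lam}, an eigenvalue within $2L$ of $E+t_0$ forces the value of $\Theta$ at $\lam=E+t_0$ to lie within $CL/\sqrt E$ of $\pi\mathbb Z$. By Lemma~\ref{lem-t}, as $t_j$ runs through $[0,T]$ this value moves monotonically through an interval of length at most $C$, with speed at least $c/T$. This gives the bound.
\end{proof}

\subsection{Choice of the parameters}
The group $S_j$ is almost insensitive to the parameters that lie deeper in the ramp. Let $t^{(j)}$ be obtained from $t$ by setting $t_i=0$ for all $i>j+4$.

\begin{lemma}\label{lem-local}
Let $\nu\in S_j$. If $H_\nu(t)$ has an eigenvalue $\lam$ with $|\lam-E|\le2T$, then $H_\nu(t^{(j)})$ has an eigenvalue within distance $1$ of $\lam$.
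\end{lemma}

\begin{proof}
Let $u$ be the eigenfunction corresponding to $y=y_+$, and put $\mu=\sqrt{\omega/2}$. By \eqref{e-q}, $q\le-\mu^2$ on $[x_{j+3},2h]$. On this interval $y$ is therefore nonnegative and convex, and $v=y'+\mu y$ satisfies $v'\ge\mu v$. Since $v(2h)=-1$, we have $v<0$ throughout. Hence $y(x+\delta)\le e^{-\mu\delta}y(x)$ for $x_{j+3}\le x\le2h-\delta$.

The difference $e^{2x}(W_t-W_{t^{(j)}})$ is bounded by $T$ and supported in $x\ge x_{j+4}$. Therefore
\[
\|(H_\nu(t^{(j)})-\lam)u\|^2\le T^2\int_{x_{j+4}}^{2h}y^2\,dx\le T^2e^{-2\mu\delta}\|u\|^2 .
\]
Since $\mu\delta=h/(\sqrt2\,\eta)$ grows like a positive power of $E$, we have $Te^{-\mu\delta}\le1$. The spectral theorem finishes the proof.
\end{proof}

The last ingredient is an elementary selection principle, in the spirit of the local lemma of \cite{EL}.

\begin{lemma}\label{lem-select}
Let $Z_0,\dots,Z_{m-1}$ be Borel subsets of $[0,T]^m$, where membership in $Z_j$ depends only on the coordinates $t_i$ with $i\le j+4$. Suppose that $Z_j$ meets every line parallel to the $t_j$-axis in a set of measure at most $pT$. If $6^5p<1$, then the sets $Z_j$ do not cover $[0,T]^m$.
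\end{lemma}

\begin{proof}
Let $f_j(n)$ be the average of $1_{Z_j}$ over the coordinates $t_i$ with $i>n$. It is a function of $t_0,\dots,t_n$, and $f_j(j-1)\le p$ always. We choose $t_0,t_1,\dots$ in turn so that
\[
f_j(n)\le6f_j(n-1)\qquad\text{for }\max(0,n-4)\le j\le n .
\]
This is possible because there are at most five conditions on $t_n$, and by Markov's inequality each excludes at most one sixth of $[0,T]$. For $n=\min(j+4,m-1)$ we then have $1_{Z_j}(t)=f_j(n)\le6^5p<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-radial}]
Let $Z_j$ be the set of $t$ such that, for some $\nu\in S_j$, the operator $H_\nu(t^{(j)})$ has an eigenvalue at distance at most $2L$ from $E+t_0$. This set is closed. By \eqref{e-size} and Lemma~\ref{lem-wegner}, the hypotheses of Lemma~\ref{lem-select} hold with
\[
p=C\sqrt\omega\,\frac L{\sqrt E}=\frac{CL}{\sqrt m},
\]
which tends to zero as $E\to\infty$. Choose $t$ outside all the $Z_j$. By Lemma~\ref{lem-local} and the inequality $L\ge1$, no $H_\nu(t)$ with $\nu\in\bigcup S_j$ has an eigenvalue in $[E+t_0-L,E+t_0+L]$. The remaining values of $\nu$ were excluded after \eqref{e-size}. This interval lies in $[E/2,2E]$ and has length $2E^\alpha$, so $W=W_t$ has the required properties.
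\end{proof}

\section{Star-shaped examples}\label{sec-star}

When $d\ge3$ a thin needle has small capacity, and needles attached to the outer sphere can take the place of the small balls. This is where the monotonicity of $|z|^2W$ is used.

Let $S$ be the unit sphere. By a \emph{radial subgraph} we mean a set $\{r\xi:\xi\in S,\ 0\le r<\gamma(\xi)\}$, where $\gamma$ is positive and continuous. Such a set is stable: if $u\in H^1(\R^d)$ vanishes almost everywhere outside it, then the dilates $u(\tau\,\cdot)$ with $\tau>1$ have compact support in it and converge to $u$ in $H^1$ as $\tau\to1$.

\begin{proposition}\label{prop-needle}
Let $d\ge3$, and let $\Om$ be a radial subgraph whose closure lies in $B=B_R$. Let $W\ge0$ be a radial Lipschitz function on $B$ that vanishes on $\Om$, with $|z|^2W$ nondecreasing in $|z|$. Let $V=W+M1_{B\setminus\Om}$ with $M>0$. Then $G(B,V)$ is a norm limit of operators $G(\Om')$, where the $\Om'$ are radial subgraphs with $\Om\subset\Om'\subset B$.
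\end{proposition}

\begin{proof}
We first make the potential continuous. Let $\gamma$ define $\Om$. Let $\psi$ be $0$ on $(-\infty,\tau]$, $1$ on $[2\tau,\infty)$ and affine in between, and put
\[
\tilde V(r\xi)=\psi(r-\gamma(\xi))^2\,(W(r\xi)+M),\qquad v(r,\xi)=r^2\tilde V(r\xi).
\]
As $\tau\to0$ we have $\tilde V\to V$ boundedly almost everywhere. The resolvent identity and Lemma~\ref{lem-norm} give $G(B,\tilde V)\to G(B,V)$ in norm. So it suffices to approximate $G(B,\tilde V)$ for fixed small $\tau$. The function $v$ is uniformly continuous, it is strictly increasing in $r$ wherever it is positive, and $\sqrt v$ is Lipschitz in $r$, uniformly in $\xi$.

Take a maximal $\delta$-separated set $\{\xi_i\}$ in $S$, with Voronoi cells $Q_i$. Let $D_i$ and $D_i^*$ be the caps about $\xi_i$ of radii $\delta/2$ and $2\delta$. Then $D_i\subset Q_i\subset D_i^*$, and the $D_i^*$ have bounded overlap. Let $g_i$ be the Green function of $D_i$ with pole at $\xi_i$, extended by zero. Since $\dim S\ge2$, we have $g_i(\xi_i)=\infty$. Put
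\[
\kappa_i(r)=|Q_i|\,v(r,\xi_i),\qquad w(r\xi)=\Big(1-\sum_i\kappa_i(r)g_i(\xi)\Big)_+ .
\]
Define $\gamma_\delta(\xi)=\sup\{r<R:\kappa_i(r)\le1/g_i(\xi)\}$ on $D_i$, and $\gamma_\delta=R$ outside the caps $D_i$. This function is continuous, because each $\kappa_i$ is continuous and strictly increasing where positive. On $D_i$ we have $\gamma_\delta\ge\gamma(\xi_i)+\tau$, so $\gamma_\delta\ge\gamma$ for small $\delta$. Let $\Om'$ be the radial subgraph of $\gamma_\delta$. Then $w=0$ almost everywhere on $B\setminus\Om'$.

We check the hypotheses of Lemma~\ref{lem-test} as $\delta\to0$. For $r$ near $0$ we have $w=1$. For each fixed $r$, the computation in Proposition~\ref{prop-ice} gives
\[
\int_S|\nabla_\xi w|^2=\sum_i\kappa_i(r)\le C,\qquad\int_S(1-w)\le C\delta^2 .
\]
On $D_i$ the radial derivative is $-\kappa_i'g_i$ where $\kappa_ig_i<1$, and zero elsewhere. So for almost every $r$,
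\[
\int_S|\partial_rw|^2\le\sum_{i:\ \kappa_i(r)>0}\frac{(\kappa_i')^2}{\kappa_i}\int_Sg_i
\le C\delta^2\sum_i|Q_i|\,\big|\partial_r\sqrt{v(r,\xi_i)}\big|^2\le C\delta^2 .
\]
Thus $w\to1$ weakly in $H^1(B)$ and $\partial_rw\to0$ in $L^2$. Since $\Om'$ is stable, $w\varphi\in H^1_0(\Om')$ for all $\varphi\in C_c^\infty(B)$.

Finally, let $\phi\in H^1_0(\Om')$, and let $\phi_i(r)$ be the mean of $\phi(r\,\cdot)$ over $\partial D_i$. The analogue of \eqref{e-flux} holds on the caps for almost every $r$. Combining it with the trace and Poincar\'e inequalities on $D_i^*$ and the uniform continuity of $v$, we get
\[
\int_S\nabla_\xi w\cdot\nabla_\xi\phi=\sum_i\kappa_i(r)\phi_i(r)
=\int_Sv\phi+o(1)\int_S\big(|\phi|+|\nabla_\xi\phi|\big),
\]
uniformly in $r$ and $\phi$. Multiply by $r^{d-3}$ and integrate over $\min\gamma<r<R$. Together with $\partial_rw\to0$, this gives \eqref{e-test} for the potential $\tilde V$.
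\end{proof}

\begin{theorem}\label{thm-star}
For every $d\ge3$ there is a bounded star-shaped domain in $\R^d$ whose Dirichlet eigenvalues satisfy \eqref{e-main}. The conclusion of Corollary~\ref{cor-im} holds on this domain.
\end{theorem}

\begin{proof}
Repeat the induction in the proof of Theorem~\ref{thm-main}, starting from a ball $\Om_0$ about the origin and using Proposition~\ref{prop-needle} in place of Proposition~\ref{prop-ice}. Radial subgraphs are stable, so Lemma~\ref{lem-step} applies at every step, and the potential it produces has the form required in Proposition~\ref{prop-needle}. We obtain an increasing sequence of radial subgraphs $\Om_j\subset B_{r_j}$ satisfying \eqref{e-gapj} and $\|G(\Om_j)-G(\Om_{j-1})\|<\eps_j$. Their union is open, bounded and star-shaped about the origin, and as before it inherits all the gaps \eqref{e-gapj}. The proof of Corollary~\ref{cor-im} uses nothing more.
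\end{proof}

\end{document}
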